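\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ghw}{\mathit{ghw}}
\newcommand{\fhw}{\mathit{fhw}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\fpt}{\textsf{FPT}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Reduction from Generalised Hypertree Width to Treewidth\\ for Bounded Intersection Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalised hypertree width ($\ghw$) measures how well a hypergraph decomposes along a tree into pieces that are covered by few edges. Lanzinger and Razgon showed that it can be approximated in \fpt{} time when any two edges share at most $d$ vertices. Their algorithm, parameterised by $k$ and $d$, returns a tree decomposition with $\ghw$ at most $4k(3k+d+1)(2k-1)$ or correctly reports that $\ghw(H)>k$.

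We give a short proof of this theorem. A greedy loop partitions the vertices into subsets of edges so that every edge meets at most $(2k-1)d+1$ parts. We contract the parts, run the textbook treewidth approximation once, and expand the parts again. The analysis consists of two elementary lemmas, and it improves the width guarantee to $4k(2k-1)d+4k+1$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A tree decomposition arranges the vertices of a hypergraph $H$ in overlapping \emph{bags}, indexed by the nodes of a tree. Treewidth charges a bag for the number of its vertices. \emph{Generalised hypertree width} ($\ghw$) charges it only for the number of edges needed to cover it. The second measure can stay small in the presence of large edges, which makes it useful for problems such as conjunctive query evaluation.

It is also much harder to compute. Deciding $\ghw(H)\le k$ is \textsf{NP}-hard for every fixed $k\geq 2$~\cite{GMS09,FGP18}, and a reduction from \textsc{Set-Cover} excludes \fpt{} approximation unless $\fpt=\textsf{W[1]}$~\cite{GGMSS05,KLM19}. Lanzinger and Razgon~\cite{LR} therefore considered \emph{$(2,d)$-hypergraphs}, in which any two distinct edges share at most $d$ vertices, and posed the following problem.

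\begin{center}
\begin{tabular}{@{}lp{0.72\textwidth}@{}}
\multicolumn{2}{@{}l}{$f$-\textsc{ApproxGHW}}\\[3pt]
\emph{Input} & A $(2,d)$-hypergraph $H$ and an integer $k\ge 1$\\
\emph{Parameters} & $k$ and $d$\\
\emph{Output} & Either a tree decomposition of $H$ whose $\ghw$ is at most $f(k,d)$, or \textbf{Reject}. Rejection is allowed only if $\ghw(H)>k$.
\end{tabular}
\end{center}

Their main theorem states that this problem is fixed-parameter tractable for $f=4\alpha$, where $\alpha(k,d)=k(3k+d+1)(2k-1)$. We prove it in a stronger form.

\begin{theorem}
\label{thm:main}
Let $w=k\bigl((2k-1)d+1\bigr)$. Then $(4w+1)$-\textsc{ApproxGHW} can be solved in time $2^{O(w)}\poly(H)$. In particular, $4\alpha(k,d)$-\textsc{ApproxGHW} is fixed-parameter tractable.
\end{theorem}

The second assertion follows from the first because $\alpha(k,d)-w=k(3k+1)(2k-1)-k\geq 1$.

If every edge has at most $r$ vertices, then a bag covered by $k$ edges has at most $kr$ vertices, and so treewidth already approximates $\ghw$ (see, e.g.,~\cite{Razgon22}). Our observation is that a $(2,d)$-hypergraph of small $\ghw$ can be brought into this easy case by greedily contracting subsets of its edges. Apart from basic facts on tree decompositions, the only outside result in the proof is the textbook approximation algorithm for the treewidth of graphs.

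\medskip
\noindent\textbf{Related Work.}
The proof in~\cite{LR} rebuilds the Robertson--Seymour treewidth algorithm around separators of small edge cover number. To find such separators it uses iterative compression, a second recursion over the current decomposition, an enumeration of approximate covers, and a grid-like obstruction to small $\ghw$.

The other approach that we know of is due to Korchemna, Lokshtanov, Saurabh, Surianarayanan, and Xue~\cite{KLSSX}. Given a $(2,d)$-hypergraph of fractional hypertree width at most $k$, they compute in polynomial time a decomposition with $\ghw$ in $O(dk^2\log k\,(\log d+\log k))$. This bound is incomparable with $4\alpha(k,d)$, which is linear in $d$. They too construct separators of small cover number, by linear programming, ball growing, and rounding. The present proof needs no algorithm for such separators and never solves a covering problem.

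Better guarantees are known under stronger restrictions. There is an \fpt{} constant factor approximation for bounded rank~\cite{Razgon22}, and an exact \fpt{} algorithm when both rank and degree are bounded~\cite{LRU26}.

Several of our ingredients have precedents. An edge with more than $kd$ vertices in a bag belongs to every cover of that bag by $k$ edges. This is the standard way to exploit bounded intersections~\cite{FGP18,GLPR21}, and it underlies the ``big edges'' of~\cite{LR}. The closest earlier statement to our Lemma~\ref{lem:ear} is the $O(kd)$ bound of Korchemna et al.~\cite{KLSSX} on the degeneracy of the incidence graph. Degeneracy provides at each step a vertex \emph{or} an edge with few incidences, whereas Lemma~\ref{lem:ear} always provides an edge with few shared vertices. Our greedy loop is a variant of the GYO ear removal procedure for acyclic hypergraphs~\cite{Graham79,YO79}. Finally, de Berg et al.~\cite{BBKMZ20} contract a partition into cliques and then apply a treewidth algorithm, in the setting of geometric intersection graphs.

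\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} presents the algorithm and states the two lemmas behind it. We derive Theorem~\ref{thm:main} from them in Section~\ref{sec:alg} and prove them in Section~\ref{sec:comb}. Section~\ref{sec:discussion} records some by-products. For completeness, Appendix~\ref{app:tw} contains the standard proof of the treewidth approximation.

\section{Preliminaries}
\label{sec:prelim}

A \emph{hypergraph} $H$ has a finite vertex set $V(H)$ and an edge set $E(H)\subseteq 2^{V(H)}$. As in~\cite{LR}, every vertex of the input hypergraph lies in some edge. A \emph{subedge} is a subset of an edge, and two sets \emph{meet} if they have a common element. For $U\subseteq V(H)$, we write $\rho(U)$ for the least number of edges whose union contains $U$.

A \emph{tree decomposition} (TD) of a graph or hypergraph consists of a tree $T$ and a set of vertices $\B(t)$, the \emph{bag}, for each node $t$ of $T$, subject to two conditions:
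\begin{itemize}
\item \emph{containment}: every edge is a subset of some bag;
\item \emph{connectedness}: for every vertex, the nodes whose bags contain it form a non-empty subtree.
\end{itemize}
The $\ghw$ of a TD $(T,\B)$ is $\max_t\rho(\B(t))$, and $\ghw(H)$ is the minimum of this value over all TDs of $H$. The treewidth of a graph is defined in the same way, with $|\B(t)|-1$ in place of $\rho(\B(t))$.

By connectedness, $\B(u)\cap\B(u')\subseteq\B(p)$ whenever $p$ lies on the path from $u$ to $u'$ in $T$. Also, in a TD of a graph every clique is contained in a bag, because pairwise intersecting subtrees of a tree have a common node.

\begin{proposition}[\cite{RS95}; see {\cite[Theorem~7.18]{Cygan15}} or Appendix~\ref{app:tw}]
\label{prop:tw}
Given a graph $G$ and an integer $w\geq 1$, one can in time $2^{O(w)}\poly(G)$ either find a TD of $G$ with bags of size at most $4w+1$, or correctly report that $G$ has no TD with bags of size at most $w$.
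\end{proposition}

\section{High-level Overview of the Algorithm}
\label{sec:overview}

The algorithm removes the edges of $H$ one at a time. It always picks an edge that has few vertices in common with the remaining ones.

\begin{definition}
Let $F\subseteq E(H)$. An edge $e\in F$ is an \emph{$s$-ear} of $F$ if $\bigl|e\cap\bigcup(F\setminus\{e\})\bigr|\le s$.
\end{definition}

The first lemma says that small $\ghw$ keeps this process from getting stuck. It is the only place where bounded intersections are used. Deleting edges can increase $\ghw$, so it matters that the hypothesis concerns $H$ while the conclusion holds for every set of edges.

\begin{lemma}
\label{lem:ear}
If $H$ is a $(2,d)$-hypergraph with $\ghw(H)\le k$, where $k\geq 1$, then every non-empty set $F\subseteq E(H)$ has a $(2k-1)d$-ear.
\end{lemma}

When an ear is removed, its vertices that lie in no remaining edge become one part of a partition of $V(H)$. We will see that the resulting partition is of the following kind.

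\begin{definition}
A partition $\cP$ of $V(H)$ into non-empty subedges is \emph{$r$-thin} if every edge of $H$ meets at most $r$ parts. The \emph{quotient} $H/\cP$ is the graph on vertex set $\cP$ in which two distinct parts are adjacent if some edge of $H$ meets both.
\end{definition}

The second lemma says that the treewidth of such a quotient approximates $\ghw(H)$.

\begin{lemma}
\label{lem:quotient}
Let $H$ be a hypergraph and let $\cP$ be an $r$-thin partition of $V(H)$.
\begin{enumerate}
\item If $\ghw(H)\le k$, then $H/\cP$ has a TD with bags of size at most $kr$.
\item Given a TD of $H/\cP$ with bags of size at most $b$, replacing each bag by the union of the parts in it yields a TD of $H$ with $\ghw$ at most $b$.
\end{enumerate}
\end{lemma}

The complete procedure is Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\Input{a $(2,d)$-hypergraph $H$ and an integer $k\geq 1$}
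$s\gets(2k-1)d$, \quad $w\gets k(s+1)$, \quad $F\gets E(H)$, \quad $\cP\gets\emptyset$\;
\While{$F\neq\emptyset$}{
  \lIf{$F$ has no $s$-ear}{\KwRet{\textbf{Reject}}}
  choose an $s$-ear $e$ of $F$ and remove it from $F$\;
  $P_e\gets e\setminus\bigcup F$\;
  \lIf{$P_e\neq\emptyset$}{add $P_e$ to $\cP$}
}
apply Proposition~\ref{prop:tw} to $H/\cP$ and $w$\;
\lIf{no TD is found}{\KwRet{\textbf{Reject}}}
\KwRet{the TD found, with each bag replaced by the union of the parts in it}\;
\caption{An algorithm for $(4w+1)$-\textsc{ApproxGHW}.}
\label{alg:main}
\end{algorithm}

\section{Algorithmic Details (Theorem~\ref{thm:main})}
\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main}. If it rejects inside the loop, then $\ghw(H)>k$ by Lemma~\ref{lem:ear}. So suppose that the loop removes all edges.

A vertex $v$ lies in $P_e$ exactly when $e$ is the last edge containing $v$ to be removed. Hence $\cP$ is a partition of $V(H)$ into non-empty subedges. Every edge $e$ was an $s$-ear when it was removed, so $|e\setminus P_e|\le s$, and $e$ meets at most $s$ parts other than $P_e$. Thus $\cP$ is $(s+1)$-thin.

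If the algorithm now rejects, then $H/\cP$ has no TD with bags of size at most $w=k(s+1)$, and $\ghw(H)>k$ by Lemma~\ref{lem:quotient}(1). Otherwise it has found a TD of $H/\cP$ with bags of size at most $4w+1$. By Lemma~\ref{lem:quotient}(2), the output is a TD of $H$ with $\ghw$ at most $4w+1$.

The loop has at most $|E(H)|$ iterations, and an ear is found by testing each remaining edge. Therefore everything except the single application of Proposition~\ref{prop:tw} takes polynomial time.
\end{proof}

\section{Combinatorial Statements}
\label{sec:comb}

\subsection{Existence of Ears (Lemma~\ref{lem:ear})}

\begin{proof}[Proof of Lemma~\ref{lem:ear}]
An edge of $F$ with at most $kd$ vertices is already a $(2k-1)d$-ear, so assume that all edges of $F$ have more than $kd$ vertices. Take a TD $(T,\B)$ of $H$ with $\ghw$ at most $k$. By attaching a new node, we may assume that $T$ is rooted at a node with an empty bag.

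Call an edge $e$ \emph{heavy at} a node $t$ if $|e\cap\B(t)|>kd$. Any $k$ edges other than $e$ cover at most $kd$ vertices of $e$. Hence a smallest cover of $\B(t)$ includes every edge that is heavy at $t$, and so
\begin{equation}
\label{eq:heavy}
\text{at most $k$ edges are heavy at any one node.}
\end{equation}

Let $T_t$ be the subtree rooted at $t$, and let $F_t$ be the set of edges of $F$ that are contained in some bag of $T_t$. Call $t$ \emph{good} if all edges of $F_t$ are heavy at $t$. The root is not good, since its bag is empty and $F\neq\emptyset$. Let $p$ be a deepest node that is not good, and choose $e\in F_p$ with $|e\cap\B(p)|\le kd$. We show that $e$ is the required ear.

Since $|e|>kd$, we have $e\not\subseteq\B(p)$, so $e\in F_t$ for some child $t$ of $p$. The other edges of $F$ fall into two groups.
\begin{itemize}
\item \emph{Edges in $F_t$.} The node $t$ is good, so $|F_t|\le k$ by~\eqref{eq:heavy}. The edges of $F_t\setminus\{e\}$ therefore cover at most $(k-1)d$ vertices of $e$.
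\item \emph{Edges outside $F_t$.} Each $f\in F\setminus F_t$ lies in the bag of a node outside $T_t$, while $e$ lies in the bag of a node of $T_t$. The path between these nodes contains $p$, so $e\cap f\subseteq e\cap\B(p)$. All these edges together therefore cover at most $kd$ vertices of $e$.
\end{itemize}
In total, $F\setminus\{e\}$ covers at most $(2k-1)d$ vertices of $e$.
\end{proof}

\begin{example}
The bound in Lemma~\ref{lem:ear} is exact. For $d\geq1$ and $k\geq 2$, take $2k$ edges such that any two share exactly $d$ vertices and no three share a vertex. Every edge has exactly $(2k-1)d$ vertices in common with the rest. Split the edges into two groups of $k$. The unions of the two groups are the bags of a two-node TD, so the $\ghw$ is at most $k$.
\end{example}

\subsection{Contracting a Thin Partition (Lemma~\ref{lem:quotient})}

\begin{proof}[Proof of Lemma~\ref{lem:quotient}]
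(1) Let $(T,\B)$ be a TD of $H$ with $\ghw$ at most $k$, and let $\B'(t)$ be the set of parts that meet $\B(t)$. The bag $\B(t)$ is covered by at most $k$ edges, each meeting at most $r$ parts, so $|\B'(t)|\le kr$. For containment, two adjacent parts meet a common edge $e$, and both belong to $\B'(t)$ whenever $e\subseteq\B(t)$. For connectedness, the set $\{t\mid P\in\B'(t)\}$ is the union of the subtrees $\{t\mid v\in\B(t)\}$ over all $v\in P$. Since $P$ is a subedge, it lies in some bag. These subtrees thus have a common node, and their union is a non-empty subtree.

(2) Let $(T,\B')$ be the given TD and let $\B(t)=\bigcup\B'(t)$. This is a union of at most $b$ subedges, so $\rho(\B(t))\le b$. For containment, the parts that meet an edge $e$ form a clique in $H/\cP$. They all lie in some $\B'(t)$, and then $e\subseteq\B(t)$. Connectedness holds because each vertex occurs at exactly the same nodes as its part.
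\end{proof}

\section{Discussion \& Future Work}
\label{sec:discussion}

\textbf{The approximation factor.}
Any treewidth algorithm can take the place of Proposition~\ref{prop:tw}. Bodlaender's algorithm~\cite{Bodlaender96} finds in \fpt{} time a TD with bags of size at most $w$ whenever one exists, so even $w$-\textsc{ApproxGHW} is fixed-parameter tractable. The polynomial-time algorithm of Feige, Hajiaghayi, and Lee~\cite{FHL08}, which uses randomised rounding, finds under the same condition a TD with bags of size $O(w\sqrt{\log(w+1)})$. It thus gives the same bound on the $\ghw$ of our output. For fixed $d$, the width in Theorem~\ref{thm:main} is quadratic in $k$. We do not know whether a linear bound can be reached in \fpt{} time.

\smallskip
\noindent
\textbf{Fractional hypertree width.}
The proof also works under the weaker assumption $\fhw(H)\le k$. This means that $H$ has a TD in which every bag has a \emph{fractional cover} of weight at most $k$, that is, a function $\gamma\colon E(H)\to[0,1]$ with $\sum_e\gamma(e)\le k$ and $\sum_{e\ni v}\gamma(e)\geq1$ for all $v$ in the bag. Two counts change.

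In Lemma~\ref{lem:ear}, call $e$ heavy at $t$ if $m=|e\cap\B(t)|$ exceeds $2kd$. Summing the cover inequalities over these $m$ vertices gives $m\le\gamma(e)m+kd$, so $\gamma(e)>1/2$. Thus~\eqref{eq:heavy}, and with it the rest of that proof, holds with $2k$ in place of $k$. In Lemma~\ref{lem:quotient}(1), pick one vertex of $\B(t)$ from each part that meets $\B(t)$. An edge contains at most $r$ picked vertices, so summing their cover inequalities shows that there are at most $kr$ of them. Consequently, Algorithm~\ref{alg:main} with $s=(4k-1)d$ either returns a TD with $\ghw$ at most $4k(s+1)+1$ or correctly reports that $\fhw(H)>k$.

\smallskip
\noindent
\textbf{Beyond $(2,d)$-hypergraphs.}
Lanzinger and Razgon ask for an extension to $(c,d)$-hypergraphs, in which any $c$ distinct edges share at most $d$ vertices. Lemma~\ref{lem:quotient} holds for all hypergraphs, but Lemma~\ref{lem:ear} has no analogue for $c=3$. Indeed, the lines of a projective plane of order $q$, together with one edge containing all points, form a $(3,1)$-hypergraph with $\ghw$ equal to $1$ whose edge set has no $q$-ear. This hypergraph does have a $1$-thin partition, consisting of a single part. An \fpt{} algorithm that finds a $g(k,c,d)$-thin partition whenever $\ghw(H)\le k$, for some computable $g$, would give the desired extension.

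\appendix

\section{Approximating Treewidth (Proposition~\ref{prop:tw})}
\label{app:tw}

This is the classical argument of Robertson and Seymour. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ that have a neighbour in $C$.

\begin{proof}[Proof of Proposition~\ref{prop:tw}]
We describe a recursive procedure whose input is a set $C$ with $|N(C)|\le 3w$. Unless it rejects, it returns a rooted TD of $G'=G[C\cup N(C)]$ with bags of size at most $4w+1$ and with $N(C)$ contained in the root bag. The first call has $C=V(G)$, and a rejection ends the whole computation.

If $G'$ has at most $3w$ vertices, return a single bag. Otherwise extend $N(C)$ by vertices of $C$ to a set $W$ of size $3w+1$. Try all ways to split $W$ into three disjoint, possibly empty sets $W_0,W_1,W_2$ with $|W_1|,|W_2|\le 2w$. For each, use a maximum flow computation to find a smallest set $S\supseteq W_0$ that meets all paths from $W_1$ to $W_2$ in $G'$. Reject if $|S|>w$ in every case.

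\emph{Rejection is correct.} Suppose that $G$, and hence $G'$, has a TD with bags of size at most $w$. Root such a TD of $G'$, and let $S$ be the bag of a deepest node whose subtree contains more than $2w$ vertices of $W$ in its bags. Each component of $G'-S$ lies within the bags of one child's subtree or avoids the bags of the whole subtree. In both cases it contains at most $2w$ vertices of $W$. Order the components by non-increasing number of vertices of $W$. Add these vertices to $W_1$, one component at a time, until $|W_1|>w$ or no component is left. Then $|W_1|\le 2w$: either at most one component was used, or the last one added at most $w$ vertices to at most $w$. Let $W_0=W\cap S$ and $W_2=W\setminus(W_0\cup W_1)$. Either $|W_1|>w$ or $W_2=\emptyset$, so $|W_2|\le 2w$. The set $S$ shows that this split succeeds.

\emph{The recursion.} Given a successful split and its set $S$, recurse on every component $D$ of $G'-(W\cup S)$. Since $W$ contains $N(C)$ and a vertex of $C$, we have $D\subsetneq C$ and $N(D)\subseteq W\cup S$. The set $D$ cannot have neighbours in both $W_1\setminus S$ and $W_2\setminus S$, so $|N(D)|\le 3w$. Attach the roots of the returned TDs to a new root with bag $W\cup S$, which has size at most $4w+1$. Containment holds because every edge of $G'$ lies within $W\cup S$ or within some $D\cup N(D)$. Connectedness holds because the TD for $D$ shares only vertices of $N(D)$ with the rest, and these lie both in its root bag and in $W\cup S$.

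The recursion has depth at most $|V(G)|$, and the sets passed to the calls at any one depth are pairwise disjoint. Hence there are polynomially many calls, each performing at most $3^{3w+1}$ flow computations.
\end{proof}

\end{document}
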